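\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{rem}[definition]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\X}{\mathbf{X}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wt}{\widetilde}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1|\!|\!|}

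\title{Bulk universality for matrices with independent diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the local eigenvalue statistics of real symmetric random matrices whose diagonals are independent. Apart from moment bounds, we assume only that the covariance of two entries on a diagonal is a function of their distance and that some power of this function is summable. We prove that the correlation functions at every fixed bulk energy converge to those of the Gaussian orthogonal ensemble. We also prove the semicircle law on all scales $n^{-1+\eps}$, complete delocalization, and quantum unique ergodicity. No mixing, no decay of higher cumulants and no lower bound on the covariance operator is needed.
\end{abstract}

\maketitle

\section{Introduction}

The semicircle law describes the eigenvalues of a large random matrix on the scale of the whole spectrum. The physical motivation of the subject lies on the much finer scale of the gaps between consecutive eigenvalues. According to the Wigner--Dyson--Mehta conjecture, the statistics on this scale depend only on the symmetry class of the matrix. For independent entries this is now a theorem, see \cite{EY,TV} and the references there. It is natural to ask how much independence it really requires.

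Friesen and L\"owe \cite{FL} introduced a model in which only the $n$ diagonals of a symmetric $n\times n$ matrix are independent. They proved the semicircle law when the covariances along a diagonal are summable, and L\"owe \cite{Lo} later weakened this to covariances tending to zero. Global laws for other stationary fields can be found in \cite{BMP}. A notable feature of \cite{FL} is that the dependence is restricted through second moments alone. A whole diagonal may, for instance, be a function of two random parameters.

Local results for correlated matrices have required much more. Bulk universality was proved for correlated Gaussian entries in \cite{AEK16}, for finite range dependence in \cite{Che}, for fast decay of correlations in \cite{AEK19}, and for polynomial decay in \cite{EKS}; see also \cite{EHR}, and \cite{AL} for a dynamical model. Outside the Gaussian case these works rely on the decay of correlations of all orders, and the general theorems also assume that the covariance is non-degenerate. The conditions of \cite{FL} imply neither property. Gaussian matrices with independent, cyclically stationary diagonals are Fourier transforms of matrices with independent entries, and long memory then leads to power-law variance profiles of the type treated in \cite{FYY}. This reduction is lost for non-Gaussian entries. The theory of sums of independent matrices \cite{BBvH,BvH} does apply to our model, but it does not reach the scale of the gaps.

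In this paper we show that the hypotheses of Friesen and L\"owe already imply the Wigner--Dyson--Mehta conjecture at every fixed bulk energy. In fact, it is enough that the covariances decay like an arbitrarily small power of the distance.

The difficulty is that one long diagonal moves the eigenvalues by a typical gap or more, so it cannot be treated as a small perturbation. We use instead that the diagonals near the corners of the matrix are short. We reveal the diagonals in the order of decreasing length. The part already revealed has equidistributed eigenvectors, and therefore the next diagonals act on it like a small Gaussian orthogonal matrix. This in turn gives equidistribution on a finer scale. The last $n^{1/2+\eps}$ diagonals play the role of Dyson's Brownian motion.

Several ingredients are taken from earlier work. We use the spectral inclusion theorem of \cite{BBvH,BvH}, together with a linearization as in \cite{HT}, and the theorem of Landon, Sosoe and Yau \cite{LSY} on Dyson's Brownian motion. Our induction is a discrete form of the method of characteristics \cite{vSW}. Controlling eigenvectors by alternating products of resolvents and traceless matrices is an idea from \cite{CES,CEH}. Quantum unique ergodicity has been used to compare a structured covariance with that of a Gaussian invariant ensemble in \cite{XYYY,YY}, and a related comparison for Gaussian diagonal increments appears in \cite{And}.

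Section 2 describes the model and states the results. We prove the local semicircle law in Section 3 and universality in Section 4. Examples are given in Section 5.

\section{Main Results}

Let $\{a(p,q),\,1\le p\le q<\infty\}$ be real random variables, and let $\X_n$ be the symmetric $n\times n$ matrix with
\[
\X_n(p,q)=\X_n(q,p)=n^{-1/2}a(p,q),\qquad 1\le p\le q\le n .
\]
We work under the following conditions:
\begin{enumerate}
\item[(C1)] $\E a(p,q)=0$, $\E a(p,q)^2=1$, and $\sup_{p,q}\E|a(p,q)|^k<\infty$ for every $k\in\N$;
\item[(C2)] the families $\{a(p,p+r),\,p\in\N\}$, $r\ge0$, are independent;
\item[(C3)] $\cov(\tau):=\cov(a(p,q),a(p+\tau,q+\tau))$ does not depend on $p$ and $q$;
\item[(C4)] $\sum_{\tau\ge0}|\cov(\tau)|^s<\infty$ for some $s<\infty$.
\end{enumerate}
For $s=1$ these are exactly the conditions of \cite{FL}.

Let $\la_1,\dots,\la_n$ be the eigenvalues of $\X_n$ and $u_1,\dots,u_n$ orthonormal eigenvectors. We write $f(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$ for the semicircle density and $m(z)=\int f(x)(x-z)^{-1}dx$ for its Stieltjes transform. Let $R_k$ be the $k$-point correlation function of the $\mathrm{Sine}_1$ process of intensity one, the bulk limit of the Gaussian orthogonal ensemble (GOE). Our main result is the following.

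\begin{theorem}\label{main}
Assume $(C1)$--$(C4)$. For every $E\in(-2,2)$, every $k\in\N$ and every continuous $O:\R^k\to\R$ with compact support,
\[
\lim_{n\to\infty}\E\sum_{i_1,\dots,i_k\ \mathrm{distinct}}O\big(nf(E)(\la_{i_1}-E),\dots,nf(E)(\la_{i_k}-E)\big)=\int_{\R^k}O\,R_k .
\]
\end{theorem}

We say that events hold with \emph{overwhelming probability} if their complements have probability $O(n^{-d})$ for every $d$. We write $U\prec V$ or $U=O_\prec(V)$ if, for every $\xi>0$, we have $|U|\le n^\xi V$ with overwhelming probability, uniformly in the deterministic parameters.

\begin{theorem}\label{local}
Assume $(C1)$--$(C4)$. For all $\kappa,\eps>0$ there is $\gamma>0$ such that the following holds for deterministic unit vectors $x,y$ and deterministic orthogonal projections $\Pi$ of rank $q\ge n^\eps$.
\begin{enumerate}
\item[(i)] For $|\re z|\le2-\kappa$ and $n^{-1+\eps}\le\im z\le10$,
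\[
x^*(\X_n-z)^{-1}y-m(z)\,x^*y\prec n^{-\gamma}.
\]
\item[(ii)] Simultaneously for all $i$ with $|\la_i|\le2-\kappa$,
\[
|x^*u_i|^2\prec\frac1n\qquad\text{and}\qquad \frac nq\,\|\Pi u_i\|^2-1\prec n^{-\gamma}.
\]
\end{enumerate}
\end{theorem}

\begin{rem}
\normalfont
Condition (C4) cannot simply be dropped. Random Toeplitz matrices satisfy (C1)--(C3), and their limiting spectral distribution is not the semicircle law \cite{BDJ}. We do not treat the spectral edge, or covariances that tend to zero without satisfying (C4). We have not tried to optimize $\gamma$.
\end{rem}

\section{Proof of Theorem \ref{local}}

We may assume that $s\ge3$ is an integer. The sequence $\rho(\tau)=\cov(|\tau|)$ is the Fourier transform of a symmetric probability measure $\nu$ on the circle. Integrals over the circle refer to normalized Lebesgue measure. We have
\begin{equation}\label{gap}
\sup_{\tau\ne0}|\rho(\tau)|<1,
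\end{equation}
because $\rho$ tends to zero and $|\rho(\tau)|=1$ would force $|\rho(j\tau)|=1$ for all $j$.

For a matrix $M$, let $\av M=\frac1n\tr M$ and $M^\circ=M-\av MI$. We denote the operator norm by $\|M\|$ and the Schatten norms by $\|M\|_p$. For positive matrices, $M\prec M'$ refers to the order of quadratic forms. For $1\le q\le n$ put
\[
\cB_q=\{B:\ \tr B=0,\ \|B\|\le1,\ \|B\|_1\le q\}.
\]

We use three standard properties of $\prec$ without further comment. Our quantities have polynomially bounded moments, so bounds pass to conditional expectations. They are Lipschitz in the spectral and angular parameters with polynomial constants, so bounds hold simultaneously in these parameters. Finally, when we condition on a matrix satisfying certain bounds with a factor $n^\xi$, the conclusions hold with a factor $n^{C\xi}$. This is harmless, as $\xi$ is chosen after all other exponents.

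Write $\X_n=\sum_{r=0}^{n-1}A_r$, where $A_r$ contains the entries with $|p-q|=r$. The $A_r$ are independent and $\|A_r\|\prec n^{-1/2}$. For $0\le\ell<n/2$ define
\[
H_\ell=\sum_{r<n-\ell}A_r,\qquad t_\ell=\E\av{(\X_n-H_\ell)^2}=\frac{\ell(\ell+1)}{n^2}.
\]
Thus $H_\ell$ is obtained from $\X_n$ by deleting the diagonals of length at most $\ell$.

\begin{definition}
Let $\frac12<\alpha<1$, $\ell=\lfloor n^\alpha\rfloor$ and $G(z)=(H_\ell-z)^{-1}$. We call $\alpha$ \emph{good} if for each $\kappa>0$ there is $\gamma\in(0,\frac12]$ such that, for $z=E+\ii\eta$ with $|E|\le2-\kappa$, for unit vectors $x,y$ and for $B\in\cB_q$,
\begin{align}
x^*(G(z)-m(z))y&\prec n^{-\gamma},&& n^{-\gamma}t_\ell\le\eta\le10,\label{I}\\
\big\||G(z)|^{1/2}B|G(z)|^{1/2}\big\|&\prec1+\Big(\frac q{n\eta}\Big)^{1-\gamma},&& t_\ell\le\eta\le1.\label{T}
\end{align}
\end{definition}

We will show that every $\alpha$ is good, starting near $1$ and working downwards. It suffices to check \eqref{T} for Hermitian $B$. We will often use that the resolvent of a symmetric matrix $H$ with $\|H\|\prec1$ satisfies
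\begin{equation}\label{dyadic}
|G(E+\ii\eta)|\prec\sum_{j\ge0:\ 2^j\eta\le1}\im G(E+\ii2^j\eta),\qquad\eta\le1 .
\end{equation}
This follows from the corresponding scalar inequality. In particular, \eqref{I} implies $x^*|G(z)|x\prec1$.

\medskip
\noindent\textbf{First step: Sums of independent diagonals.}
We begin with a general lemma, which will also be applied to weighted versions of the $A_r$.

\begin{lemma}\label{sums}
Let $Y=\sum_rZ_r$ be a sum of at most $n$ independent centered Hermitian matrices of size $O(n)$ with polynomially bounded moments. Put
\[
S[M]=\E\, YMY,\qquad\sigma^2=\|S[I]\|,\qquad\sigma_*^2=\sup_{\|x\|=\|y\|=1}\E|x^*Yy|^2 .
\]
Assume $\sigma\prec1$ and $\|Z_r\|\prec R$, where $n^{-C}\le R\le1$.
\begin{enumerate}
\item[(a)] We have $\|Y\|\prec\sigma+R$ and $\|\sum_rZ_r^2\|\prec1$.
\item[(b)] Let $Z$ be deterministic. Suppose that the norms of $\Gamma=(Z+Y)^{-1}$ and $\Gamma_r=(Z+Y-Z_r)^{-1}$ are always at most $n^C$ and are $O_\prec(K)$, where $K\ge1$. Then, for unit vectors $x,y$,
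\[
x^*(\Gamma-\E\Gamma)y\prec K^4(\sigma_*+R),\qquad\big\|\E\big[Y\Gamma+S[\Gamma]\Gamma\big]\big\|\prec K^4R .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the matrix Bernstein and Chernoff inequalities \cite{Tr} after truncation at $n^\xi R$.

For (b), put $u=\Gamma^*x$, $v=\Gamma y$, $u_r=\Gamma_r^*x$ and $v_r=\Gamma_ry$. The resolvent identity gives $\|v_r-v\|\prec K\|Z_rv\|$, and similarly for $u$. By (a),
\[
\sum_r\big(\|u_r-u\|^2+\|v_r-v\|^2\big)\prec K^4 .
\]
Let $\E'$ denote the expectation over independent copies $Z_r'$. Comparing $u_r,v_r$ with $u,v$, we get
\[
\sum_r\E'\|Z_r'v_r\|^2\prec K^4,\qquad\sum_r\E'|u_r^*Z_r'v_r|^2\prec K^6(\sigma_*^2+R^2).
\]
Now use
\begin{equation}\label{loo}
\Gamma-\Gamma_r=-\Gamma_rZ_r\Gamma_r+\Gamma Z_r\Gamma_rZ_r\Gamma_r .
\end{equation}
If $w_r$ is the second moment of $x^*(\Gamma-\Gamma_r)y$ given all summands except $Z_r$, it follows that $\sum_rw_r\prec K^8(\sigma_*^2+R^2)$. The Doob martingale of $x^*\Gamma y$ has increments $O_\prec(K^2R)$. Its predictable quadratic variation is at most $\sum_r\E[w_r\mid Z_j,\,j<r]$. By the dual form of Doob's inequality, the $L^d$ norm of this sum is at most $d\|\sum_rw_r\|_{L^d}$. The Burkholder--Rosenthal inequality \cite{Bu} gives the first claim.

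For the second, insert \eqref{loo} into $\E\, x^*Z_r\Gamma y=\E\, x^*Z_r(\Gamma-\Gamma_r)y$. The first term equals $-\E\, x^*Z_r'\Gamma_rZ_r'v_r$. The integrand in the second is $O_\prec(K^2R\|Z_rx\|\|Z_rv_r\|)$. Replacing $\Gamma_r,v_r$ by $\Gamma,v$ in the first term changes its integrand by
\[
O_\prec\big(R\|Z_r'x\|(K^2\|Z_r'v_r\|+K\|v_r-v\|)\big).
\]
By the Cauchy--Schwarz inequality the errors sum to $O_\prec(K^4R)$.
\end{proof}

Next we compute $S$ for $Y=\sum_{r\in\mathcal I}A_r$, where $\mathcal I$ is an interval. Let $\chi(d)=1_{\mathcal I}(|d|)$ for $d\ne0$ and $\chi(0)=\frac121_{\mathcal I}(0)$. Then
\begin{equation}\label{covar}
\E\, Y_{ik}Y_{jl}=\frac{\chi(k-i)}n\big(\rho(j-i)1_{\{l-k=j-i\}}+\rho(l-i)1_{\{j-k=l-i\}}\big).
\end{equation}
We can write $\chi(d)=\int\hat\chi(\ph)e^{\ii d\ph}d\ph$ with $\hat\chi$ real and even and $\int|\hat\chi|\le C\log n$. Let $\cP$ be a set of $N$ indices containing all rows met by these diagonals, and let $P$ be the corresponding coordinate projection. Define
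\[
e_\theta=N^{-1/2}\big(e^{\ii p\theta}1_\cP(p)\big)_p,\qquad W_{\tau\ph}=N\int e^{\ii\tau\theta}e_{\theta+\ph}e_\theta^*\,d\theta,\qquad g_\ph[M](\theta)=e_{\theta+\ph}^*Me_\theta .
\]
The matrix $W_{\tau\ph}$ has the entry $e^{\ii p\ph}$ at $(p,p+\tau)$ if $p,p+\tau\in\cP$, and is zero elsewhere. In particular, $W_{00}=N\int e_\theta e_\theta^*d\theta=P$. The $\tau$-th Fourier coefficient of $g_\ph[M]$ is $N^{-1}\tr(W_{\tau\ph}^*M)$. The two terms in \eqref{covar} give $S=S^d+S^\times$, where
\begin{align}
S^d[M]&=\frac1n\sum_\tau\rho(\tau)\int\hat\chi(\ph)\tr(W_{\tau\ph}^*M)\,W_{\tau\ph}\,d\ph\notag\\
&=\frac{N^2}n\iint\hat\chi(\ph)\,(\nu*g_\ph[M])(\theta)\,e_{\theta+\ph}e_\theta^*\,d\theta\,d\ph,\label{Sd}\\
S^\times[M]&=\frac1n\sum_\tau\rho(\tau)\int\hat\chi(\ph)\,W_{\tau\ph}M^T\overline{W_{\tau\ph}}\,d\ph.\label{Sx}
\end{align}
The Cauchy--Schwarz inequality yields
\begin{equation}\label{Sdnorm}
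\|S^d[M]\|\prec\frac Nn\sup_\ph\|\nu*g_\ph[M]\|_\infty\le\frac Nn\sup_\ph\|g_\ph[M]\|_\infty .
\end{equation}

Condition (C4) gives two inequalities for functions $g$ on the circle. By H\"older's inequality for the Fourier coefficients,
\begin{equation}\label{L2}
\|\nu*g\|_2\le C\|\hat g\|_\infty^{2/s}\|g\|_2^{1-2/s}.
\end{equation}
By the Hausdorff--Young inequality, convolution with $\nu$ maps $L^2$ to $L^{2s/(s-2)}$. Interpolation with $L^\infty$ shows that it maps $L^p$ to $L^{ps/(s-2)}$ for $2\le p<\infty$. Since $L^p$ lies between $L^2$ and $L^{ps/(s-2)}$, the inequalities of H\"older and Young give
\begin{equation}\label{Lp}
\|\nu*g\|_p\le\vartheta\|g\|_p+C_p\vartheta^{-C_p}\|\nu*g\|_2,\qquad0<\vartheta\le1 .
\end{equation}

\medskip
\noindent\textbf{Second step: Large scales.}

\begin{lemma}\label{start}
Every $\alpha$ sufficiently close to $1$ is good.
\end{lemma}

\begin{proof}
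Put $H=H_\ell$ and $\omega=\ell/n$. We take $1-\alpha$ so small that $n^{-1/(10s)}\le\omega^{20}$. Let $T_\tau$ be the $n\times n$ matrix with ones at the positions $(p,p+\tau)$, and let
\[
\cT[M]=\sum_{|\tau|<n}\rho(\tau)\av{T_\tau^*M}\,T_\tau .
\]
This is \eqref{Sd} with $N=n$ and with a unit mass at $0$ in place of $\hat\chi$. Hence $\cT$ is a contraction for the operator norm. The map $S$ belonging to $H$ satisfies
\begin{equation}\label{ST}
\|S[M]-\cT[M]\|\le C\omega\|M\| .
\end{equation}
Indeed, the deleted diagonals and the main diagonal contribute completely positive maps of norm $O(\omega)$, and the second term of \eqref{covar} for $\X_n$ contributes $O(\frac1n\sum_{|\tau|<n}|\rho(\tau)|)=O(n^{-1/s})$. The same sum shows that the covariance matrix of the entries of $H$ has norm $v^2\le Cn^{-1/s}$. Note that $\sigma_*\le v$.

Let $\pi_\tau$ be the orthogonal projection onto the multiples of $T_\tau$, which is also a contraction for the operator norm. Then $\cT=\sum_\tau\rho_\tau\pi_\tau$ with $\rho_\tau=\rho(\tau)(1-|\tau|/n)$. For $|w|\le1$ we have, on traceless matrices,
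\begin{equation}\label{stab}
(1-w\cT)^{-1}=\sum_{j<s}(w\cT)^j+\sum_{\tau\ne0}\frac{(w\rho_\tau)^s}{1-w\rho_\tau}\,\pi_\tau .
\end{equation}
By \eqref{gap} and (C4), this map is uniformly bounded for the operator norm. As $|1-m(z)^2|\ge c$ for $|E|\le2-\kappa$, the map $(1-m^2\cT)^{-1}$ is bounded on all matrices.

Suppose now that $M(z)$ is continuous, that $\|M\|\le1/\eta$, and that
\begin{equation}\label{mde}
\|I+(z+S[M])M\|\le C\omega\qquad\text{for }\omega^3\le\eta\le C_0,
\end{equation}
where $C_0$ is a large constant. Since $z+m=-1/m$, we have $M-m=m(S[M]-m)M+O(\omega)$. Thus $\|M-m\|\le C(\|M-m\|^2+\omega)$ whenever $\|M-m\|\le1$. By continuity, starting from $\eta=C_0$, we obtain
\begin{equation}\label{Mm}
\|M-m\|\le C\omega .
\end{equation}
Lemma \ref{sums} with $K=\omega^{-3}$ gives $x^*(G-\E G)y\prec\omega^{-12}n^{-1/(2s)}$. By \eqref{Sx} and \eqref{Sdnorm}, the same bound holds for $\|S[G-\E G]\|$. The second estimate in Lemma \ref{sums}(b) now shows that $M=\E G$ satisfies \eqref{mde}. This proves \eqref{I}.

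We turn to \eqref{T}. Truncate each $A_r$ at norm $n^{-1/3}$ and center it again. With overwhelming probability this changes $H$ by $O(n^{-10})$, and it preserves \eqref{ST} and the bound on $v$. Let $\mathbf x$ be the $n\times n$ matrix whose entries form a semicircular family with the same covariances as those of $H$, see \cite[Chapter 9]{MS}. We denote the entrywise expectation by $\mathbf E$ and put $\mathbf G(z)=(\mathbf x-z)^{-1}$. The matrix $M(z)=\mathbf E\mathbf G(z)$ solves $I+(z+S[M])M=0$, so it satisfies \eqref{Mm}.

Fix a Hermitian $B\in\cB_q$ and $t_\ell\le\eta\le1$, and put $\zeta=1+(q/n\eta)^{1/2}$. Then $\zeta\omega\le2$. We claim that
\begin{equation}\label{freeETH}
\eta\|\mathbf G(z)B\mathbf G(z)^*\|\le C\zeta .
\end{equation}
For $z_1,z_2,\ldots\in\{z,\bar z\}$ let $Q_{ij}=\mathbf E[\mathbf G(z_i)B\mathbf G(z_{i+1})\cdots B\mathbf G(z_j)]$. Semicircular integration by parts gives
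\[
\mathbf E[\mathbf x\,\mathbf G(z_1)B\cdots B\mathbf G(z_j)]=-\sum_{i=1}^jS[Q_{1i}]Q_{ij}.
\]
For $j\ge2$ the left side equals $z_1Q_{1j}+BQ_{2j}$. We separate the terms $i=1$ and $i=j$ and use \eqref{ST} and \eqref{Mm} to get
\begin{equation}\label{rec}
(1-m(z_1)m(z_j)\cT)[Q_{1j}]=M(z_1)\Big(BQ_{2j}+\sum_{i=2}^{j-1}S[Q_{1i}]Q_{ij}\Big)+O(\omega\|Q_{1j}\|).
\end{equation}
Consider the norm $\|Q\|_\zeta=\|Q\|+\zeta\|Q^\circ\|$, and let $a_j$ be the maximum of $\|Q_{1j}\|_\zeta$ over all choices of the $z_i$. This norm is submultiplicative up to a constant. Because $\zeta\omega\le2$, the matrix $M$ and the map $S$ are bounded for it, while $\|B\|_\zeta\le2\zeta$. The traceless part of $Q_{1j}$ is controlled by \eqref{rec} and \eqref{stab}. If $z_j=z_1$, then \eqref{rec} controls $\av{Q_{1j}}$ as well. If $z_j=\bar z_1$, cyclicity of the trace and the resolvent identity give
\[
\av{Q_{1j}}=\frac{\av{Q'B}-\av{Q''B}}{z_1-z_j},
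\]
where $Q'$ and $Q''$ are expressions of the same kind with $j-1$ resolvents. As $B$ is traceless, $|\av{Q'B}|\le\frac qn\|Q'^\circ\|$, and so $|\av{Q_{1j}}|\le\zeta a_{j-1}$. In both cases
\[
a_1\le C,\qquad a_j\le C\zeta a_{j-1}+C\sum_{i=2}^{j-1}a_ia_{j+1-i}.
\]
This is a recursion of Catalan type for $a_j/\zeta^{j-1}$, so $a_j\le(C'\zeta)^j$. The $j$-th moment of the self-adjoint element $\eta\mathbf GB\mathbf G^*$ is $\av{\mathbf E(\im\mathbf G\,B)^j}$, which is at most $a_j$ in modulus. The trace is faithful, and \eqref{freeETH} follows.

To return to $H$, we use the following consequence of \cite[Theorem 2.6]{BvH} and \cite[Theorem 2.10]{BBvH}. Let $\mathbf L$ be a deterministic Hermitian $d\times d$ matrix plus a sum of independent centered Hermitian matrices of norm at most $R$. With probability at least $1-2de^{-u}$, every eigenvalue of $\mathbf L$ is within
\begin{equation}\label{bvh}
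C\big((v\sigma)^{1/2}(\log d)^{3/4}+\sigma_*u^{1/2}+R^{1/3}\sigma^{2/3}u^{2/3}+Ru\big)
\end{equation}
of the spectrum of the semicircular matrix with the same mean and covariance. We apply this with $u=(\log n)^2$ to
\[
\mathbf L_\vartheta(H)=\begin{pmatrix}\eta^2+\vartheta B&H-E\\H-E&-I\end{pmatrix},\qquad|\vartheta|\le c\eta/\zeta .
\]
For small $c$, \eqref{freeETH} shows that the Schur complement $(\mathbf x-E)^2+\eta^2+\vartheta B$ is at least $\eta^2/2$. Hence the spectrum of $\mathbf L_\vartheta(\mathbf x)$ has distance at least $c'\omega^4$ from zero, whereas \eqref{bvh} is $O(n^{-1/(10s)})$. By a net argument, with overwhelming probability $(H-E)^2+\eta^2+\vartheta B$ is invertible for all these $\vartheta$. By continuity it is then positive. This means that, with $J_\eta=\im G(E+\ii\eta)$,
\begin{equation}\label{JBJ}
\|J_\eta^{1/2}BJ_\eta^{1/2}\|=\eta\|GBG^*\|\le C\zeta .
\end{equation}

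By \eqref{dyadic} it remains to bound $\|J_{\eta_1}^{1/2}BJ_{\eta_2}^{1/2}\|$ for $\eta\le\eta_1\le\eta_2\le1$. If $q\ge n\eta_2$, we use $J_{\eta_1}\le(\eta_2/\eta_1)J_{\eta_2}$ and \eqref{JBJ} at $\eta_2$. If $q<n\eta_2$, we apply \eqref{JBJ} to $|B|^\circ$ and get $\|J_{\eta_i}^{1/2}|B|^{1/2}\|^2\le C(1+q/n\eta_i)$ for $i=1,2$. Either way the norm is at most $C\zeta$. This proves \eqref{T} with $\gamma=\frac12$.
\end{proof}

\medskip
\noindent\textbf{Third step: The effect of a corner.}
A \emph{corner of size $\ell$} is a matrix $Y=H_{\ell'}-H_\ell$ with $0\le\ell'<\ell$. For such a matrix we take $\cP=\{1,\dots,\ell\}\cup\{n-\ell+1,\dots,n\}$ and $N=2\ell$. We put $V=S^d[I]$ and $\Delta=\av V=t_\ell-t_{\ell'}$.

Fix a real symmetric $H$ with $\|H\|\prec1$, and $1/n\le\eta\le1$. We use the notation
\begin{gather*}
D=|H-E-\ii\eta|^{-1},\qquad\wt B=D^{1/2}BD^{1/2},\qquad\|M\|_D=\|D^{-1/2}MD^{-1/2}\|,\\
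L=n\eta,\qquad\beta=\frac{N^2}{nL}.
\end{gather*}
The number $\beta$ is comparable to $t_\ell/\eta$. For $0<\la\le1$ we call $D$ \emph{$\la$-regular} for the size $\ell$ if
\[
\av D+\sup_\theta e_\theta^*De_\theta\prec1\qquad\text{and}\qquad\sup_{\tau,\ph}\|\wt{W_{\tau\ph}^\circ}\|\prec\la N/L .
\]
Since $P=W_{00}$, regularity implies
\begin{equation}\label{PDP}
\tr PD\prec N,\qquad\|PDP\|\prec N/L .
\end{equation}
Hence $\|\wt M\|\prec(N/L)\|M\|$ whenever $M=PMP$. This applies to the summands of $Y$ and to all values of $S^d$ and $S^\times$.

Let $\cS[F]=\E\,\wt YF\wt Y$, and decompose $\cS=\cS^d+\cS^\times$ as before. We compare it with $\cS_0[F]=\Delta\av{DF}D$, the leading part of the corresponding map for a GOE matrix multiplied by $\sqrt\Delta$. Norms of such maps refer to Schatten classes.

\begin{lemma}\label{corner}
Let $D$ be $\la$-regular.
\begin{enumerate}
\item[(a)] We have $\|\wt A_r\|\prec(\beta/L)^{1/2}$ for the summands of $Y$, $\|\wt{V^\circ}\|\prec\la\beta$, and
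\[
\|S^\times[M]\|\prec\frac NnL^{-1/s}\|M\|_D .
\]
Moreover, $\|\cS^\times\|_{p\to p}\prec\beta L^{-1/s}$ and $\|\cS\|_{p\to p}+\|\cS_0\|_{p\to p}\prec\beta$ for $1\le p\le\infty$.
\item[(b)] We have $\|\cS^d-\cS_0\|_{2\to2}\prec\beta\la^{1/s}$ and $\sigma_*(\wt Y)^2\prec\beta(\la+1/L)^{1/s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first bound follows from \eqref{PDP}, and the second from
\begin{equation}\label{V}
V^\circ=\frac1n\int\hat\chi(\ph)\tr(W_{0\ph}^*)\,W_{0\ph}^\circ\,d\ph .
\end{equation}
For a unit vector $x$ let $b_\tau=\|D^{1/2}W_{\tau\ph}^*x\|$. Then $\sup_\tau b_\tau^2\prec N/L$, and by Parseval's identity
\[
\sum_\tau b_\tau^2=N^2\int e_\theta^*De_\theta\,|e_{\theta+\ph}^*x|^2d\theta\prec N .
\]
As $D$ is real, the same bounds hold for $b_\tau'=\|D^{1/2}\overline{W_{\tau\ph}}\,y\|$. H\"older's inequality gives $\sum_\tau|\rho(\tau)|b_\tau b_\tau'\prec N^{1-1/s}(N/L)^{1/s}$, and this bounds \eqref{Sx} as claimed. The remaining bounds for $p=\infty$ follow from \eqref{Sdnorm} and \eqref{PDP}. All the maps are symmetric for the pairing $\tr(FF')$, so duality and interpolation give the other values of $p$.

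(b) Let $\|F\|_2=1$ and $M=\wt F$. Then $|\av M|\le\|D\|_2/n\prec L^{-1/2}$ and
\[
\|g_\ph[M]\|_2^2\prec\int\|FD^{1/2}e_\theta\|^2d\theta=\frac1N\|FD^{1/2}P\|_2^2\prec\frac1L .
\]
By \eqref{PDP} and $\av D\prec1$ we have $\|\wt{W_{\tau\ph}^\circ}\|_1\prec N$, and hence $\|\wt{W_{\tau\ph}^\circ}\|_2^2\prec\la N^2/L$. The Fourier coefficients $N^{-1}\tr((W_{\tau\ph}^\circ)^*M)$ of $g_\ph[M^\circ]$ are therefore $O_\prec((\la/L)^{1/2})$. Now \eqref{L2} gives $\|\nu*g_\ph[M^\circ]\|_2\prec\la^{1/s}L^{-1/2}$. For $\|F'\|_2=1$, formula \eqref{Sd} yields
\[
\big|\tr\big((\wt{F'})^*S^d[M^\circ]\big)\big|\le\frac{N^2}n\int|\hat\chi(\ph)|\,\|g_\ph[\wt{F'}]\|_2\,\|\nu*g_\ph[M^\circ]\|_2\,d\ph\prec\beta\la^{1/s}.
\]
What remains of $(\cS^d-\cS_0)[F]$ is $\av M\wt{V^\circ}$. By \eqref{V} its Hilbert--Schmidt norm is $O_\prec(\beta\la^{1/2})$. Finally, $\E|x^*\wt Yy|^2=x^*\cS[yy^*]x$ and $x^*\cS_0[yy^*]x\le C\beta/L$.
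\end{proof}

Small perturbations are handled by a Neumann series. If $\im z\ge c\eta$ and $|\re z-E|\le C\im z$, then $|H-z|^{-1}\le C'D$. Hence $\|\wt Y\|\prec\vartheta\le n^{-c}$ implies
\begin{equation}\label{neumann}
\|(H+Y-z)^{-1}-(H-z)^{-1}\|_D\prec\vartheta,\qquad|H+Y-E-\ii\eta|^{-1}\prec D .
\end{equation}
The second bound follows from the first and \eqref{dyadic}. In this way the bounds for $H_\ell$ are inherited by all later matrices.

\begin{lemma}\label{inherit}
Let $\alpha$ be good, $\ell=\lfloor n^\alpha\rfloor$ and $n^ct_\ell\le\bar\eta\le\ell/n$ for some $c>0$. Uniformly in $0\le\ell'\le\ell$, the resolvent $G$ of $H_{\ell'}$ satisfies \eqref{I} and \eqref{T} for $\eta\ge\bar\eta$, with an exponent $\gamma=\gamma(\alpha,c,\kappa)>0$. For $\eta\le2\bar\eta$, $q\ge n\bar\eta$ and $B\in\cB_q$,
\begin{equation}\label{inh}
\big\||G(z)|^{1/2}B|G(z)|^{1/2}\big\|\prec\Big(\frac{n\bar\eta}q\Big)^{\gamma}\frac q{n\eta}.
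\end{equation}
\end{lemma}

\begin{proof}
Condition on $H_\ell$. The matrix $D=|H_\ell-E-\ii\bar\eta|^{-1}$ is $1$-regular and $\beta\le Cn^{-c}$. Lemmas \ref{corner}(a) and \ref{sums}(a) give $\|\wt Y\|\prec n^{-c/2}$ for $Y=H_{\ell'}-H_\ell$. This remains true for $\eta\ge\bar\eta$, because $D$ decreases in $\eta$. Now apply \eqref{neumann}. The bound \eqref{inh} follows from $|G(E+\ii\eta)|\le2(\bar\eta/\eta)|G(E+\ii\bar\eta)|$.
\end{proof}

\medskip
\noindent\textbf{Fourth step: The induction.}
Suppose that $\alpha$ is good and that
\begin{equation}\label{alphas}
\max\Big\{\frac12,\frac{3\alpha-1}2\Big\}<\alpha'<\alpha .
\end{equation}
We show that $\alpha'$ is good. Put $\ell=\lfloor n^\alpha\rfloor$, $\ell'=\lfloor n^{\alpha'}\rfloor$ and $\bar\eta=n^{(1-\alpha)/4}t_\ell$. By \eqref{alphas}, $\ell'\ge n^{(1-\alpha)/4}n\bar\eta$ for large $n$. So \eqref{inh} gains a fixed power of $n$ for all corners of size between $\ell'$ and $\ell$.

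We fix $|E|\le2-\kappa$ and use the hypothesis with $\kappa/2$. In this step, $c$ denotes small positive exponents depending on $\alpha,\alpha',\kappa$ and the model. The exponent $\delta>0$ is chosen small in comparison, and \emph{$c$ does not depend on $\delta$}. In view of Lemma \ref{inherit}, it suffices to consider a point $E+\ii\eta_*$ with $n^{-\delta}t_{\ell'}\le\eta_*\le\bar\eta$.

Choose $b>0$ such that $\im m(z)\ge2b$ for $|\re z|\le2-\kappa/2$ and $0<\im z\le2$. Let $\Omega=\{w:|w|\le2,\ \im w\ge b\}$. Starting from $\ell_0=\ell$, define
\[
\eta_j=\eta_*+b(t_{\ell_j}-t_{\ell'}),\qquad\Delta_j=t_{\ell_{j-1}}-t_{\ell_j},
\]
where $\ell_j$ is the smallest integer in $[\ell',\ell_{j-1}]$ with $\Delta_j\le n^{-\delta}\eta_{j-1}$. We have $t_{\ell_j}\le Cn^\delta\eta_j$, and one diagonal changes $t_{\ell_j}$ by a fraction $O(n^{-1/2})$. Hence $\Delta_j\ge n^{-\delta}\eta_{j-1}/2$ except in the last step, and $\ell_J=\ell'$ for some $J\le Cn^\delta\log n$. Put
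\begin{gather*}
G_j(z)=(H_{\ell_j}-z)^{-1},\qquad D_j=|G_j(E+\ii\eta_j)|,\\
\cD_j=\{E+\ii u+(t_{\ell_j}-t_{\ell'})w:\ \eta_*\le u\le1,\ w\in\Omega\}.
\end{gather*}
By convexity, $\cD_j+\Delta_j\Omega\subset\cD_{j-1}$. The set $\cD_j$ contains $E+\ii[\eta_j,1]$, and $|G_j(z)|\le CD_j$ for $z\in\cD_j$.

\begin{lemma}\label{iso}
There is $c_0>0$ such that for all sufficiently small $\delta$ and all unit vectors $x,y$, with overwhelming probability,
\begin{equation}\label{state}
\sup_{z\in\cD_j}|x^*(G_j(z)-m(z))y|\le\Lambda:=n^{-c_0},\qquad0\le j\le J .
\end{equation}
\end{lemma}

\begin{proof}
We prove \eqref{state} by induction on $j$, simultaneously for all pairs taken from the two given vectors, the coordinate vectors, and the vectors $e_\theta$ belonging to the sizes $\ell_0,\dots,\ell_J$. For an exponent $p\ge2$ to be fixed below, we also keep track of
\[
\Psi_j=\sup_{z\in\cD_j}\tn{G_j(z)},\qquad\tn M=\max_i\sup_\ph\|g_\ph^{(i)}[M^\circ]\|_p ,
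\]
where $g^{(i)}$ is formed with the size $\ell_i$. For $j=0$, both $\Psi_0$ and the left side of \eqref{state} are at most $n^{-c}$, since $\alpha$ is good.

Condition on $H=H_{\ell_{j-1}}$ and assume \eqref{state} for $j-1$. Write $Y=H_{\ell_j}-H$, $G=G_{j-1}$, $D=D_{j-1}$, $\eta=\eta_{j-1}$ and $\Delta=\Delta_j$. By \eqref{dyadic} and \eqref{inh}, $D$ is $n^{-c}$-regular for all the sizes $\ell_i$. Moreover, $\beta\le Cn^\delta$ and $L\ge n^c$. Lemma \ref{corner} gives
\begin{equation}\label{small}
\|\wt A_r\|+\sigma_*(\wt Y)+\|\wt{V^\circ}\|+\|\cS^\times\|_{\infty\to\infty}+\|\cS-\cS_0\|_{2\to2}\prec n^{-c}.
\end{equation}
From $S[G]=mV+S^d[G-m]+S^\times[G]$ and \eqref{Sdnorm} we get, for $z\in\cD_{j-1}$,
\begin{equation}\label{self}
\big\|D^{1/2}S[G(z)]D^{1/2}-\Delta m(z)D\big\|\prec n^\delta\Lambda+n^{-c}\le n^{-2\delta}.
\end{equation}
As $S$ is a positive map, \eqref{dyadic} and \eqref{self} imply $\|\cS[I]\|\prec n^{-\delta}$. Therefore
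\begin{equation}\label{Ysmall}
\|\wt Y\|\prec n^{-\delta/2}.
\end{equation}

Let $z'\in\cD_j$, and let $M=\E G_j(z')$, the expectation being over $Y$. By \eqref{neumann}, $\av M=\av{G(z'+\Delta m(z'))}+o(1)=m(z')+o(1)$. Thus $z:=z'+\Delta\av M$ lies in $\cD_{j-1}$. Apply Lemma \ref{sums}(b) to $\wt Y$ and $\Gamma=D^{-1/2}G_j(z')D^{-1/2}$, with $K=1$. For our test vectors it gives
\begin{equation}\label{conc}
x^*(G_j(z')-M)y\prec n^{-c}.
\end{equation}
Hence $\|\cS[\Gamma-\E\Gamma]\|\prec n^{-c}$ by \eqref{Sdnorm} and \eqref{small}. The second estimate of Lemma \ref{sums}(b) becomes
\[
D^{1/2}(H-z'-S[M])MD^{-1/2}=I+O_\prec(n^{-c}).
\]
Since $S[M]=\Delta\av M+\av MV^\circ+S^d[M^\circ]+S^\times[M]$, we conclude that
\begin{equation}\label{subord}
\|M-G(z)-F\|_D\prec n^{-c},\qquad\text{where }F=G(z)S^d[M^\circ]M .
\end{equation}

We estimate $F$ in terms of $h=\sup_\ph\|\nu*g_\ph[M^\circ]\|_p$. The functions involved are trigonometric polynomials of degree less than $n$. Nikolskii's inequality $\|g\|_\infty\le Cn^{1/p}\|g\|_p$ and \eqref{Sdnorm} give
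\begin{equation}\label{Fsup}
\|F\|_D\prec n^{\delta+1/p}h .
\end{equation}
In $L^p$ the factor $n^{1/p}$ is not needed. Let $e'_{\theta'}$ be the vectors belonging to a size $\ell_i$, and consider the kernel
\[
k(\theta',\theta)=|(e'_{\theta'+\ph'})^*G(z)e_{\theta+\ph}|\,|e_\theta^*Me'_{\theta'}| .
\]
By the Cauchy--Schwarz inequality, $\int k\,d\theta\prec N^{-1}\|PDP\|\prec1/L$. Likewise $\int k\,d\theta'\prec1/L$, by regularity for the size $\ell_i$. Schur's test and \eqref{Sd} give $\|g^{(i)}_{\ph'}[F]\|_p\prec\beta h$. Also $\av F\prec\beta h$, because $e_\theta^*MG(z)e_{\theta+\ph}\prec1/\eta$. Thus
\begin{equation}\label{feed}
\tn M\le\Psi_{j-1}+O_\prec(n^\delta h+n^{-c}).
\end{equation}

To bound $h$, we first show that $\tr(G_j(z')B)\prec n^{-c}N$ for $B=W^\circ_{\tau\ph}$. If $\im z'\ge\bar\eta$, this follows from Lemma \ref{inherit} and a singular value decomposition of $B$. Otherwise we integrate the derivative along the vertical segment from $z'$ to height $\bar\eta$. On this segment \eqref{inh} and \eqref{neumann} give
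\[
|\tr(G_j(w)^2B)|\le\big\||G_j(w)|^{1/2}B|G_j(w)|^{1/2}\big\|\,\tr|G_j(w)|\prec\frac{n^{-c}N}{\im w},
\]
which proves the assertion. Consequently all Fourier coefficients of $g_\ph[M^\circ]$ are $O_\prec(n^{-c})$, while $\|g_\ph[M^\circ]\|_\infty\prec1$. From \eqref{L2}, and \eqref{Lp} with $\vartheta=n^{-3\delta}$, we obtain
\begin{equation}\label{hbound}
h\le n^{-3\delta}\tn M+O_\prec(n^{3C_p\delta-c}).
\end{equation}

Now fix $c\le1-\alpha$ for which all of these estimates hold. It depends on none of $p$, $c_0$ and $\delta$. Take $p=8/c$, $c_0=c/4$, and then $\delta$ small. By \eqref{conc}, \eqref{feed} and \eqref{hbound},
\[
\Psi_j\le(1+n^{-3\delta/2})\Psi_{j-1}+n^{-3c/4}.
\]
As $J\le Cn^\delta\log n$, this recursion keeps $\Psi_j$ and $h$ below $n^{-c/2}$. By \eqref{conc}, \eqref{subord} and \eqref{Fsup}, the left side of \eqref{state} then increases by at most $n^{2\delta-3c/8}+C\Delta_j$ in step $j$. These increments and the initial error sum to less than $\Lambda$, which closes the induction. Each step holds with overwhelming probability, uniformly in $j$, so a union bound completes the proof.
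\end{proof}

Taking $j=J$ in Lemma \ref{iso} proves \eqref{I} for $\alpha'$. It remains to verify

\begin{lemma}\label{eth}
The bound \eqref{T} holds for $\alpha'$.
\end{lemma}

\begin{proof}
Let $\eta_*\ge t_{\ell'}$ and $L_*=n\eta_*$, and let $B\in\cB_q$ be Hermitian. For $k\ge2$ define
\[
\Phi_k(j)=\sup_{z_i\in\cD_j\cup\overline{\cD_j}}\big|\tr\big(G_j(z_1)B\cdots G_j(z_k)B\big)\big|,\qquad y_k(j)=\|D_j^{1/2}BD_j^{1/2}\|_k^k ,
\]
where the bar denotes complex conjugation. Put $y_1=\Lambda^{1/2}q$. For even $k$, H\"older's inequality and \eqref{dyadic} give $\Phi_k\le Cy_k$ and $y_k\prec\Phi_k$. We consider $k$ up to an arbitrary fixed bound and choose $\delta$ small depending on this bound. We claim that
\begin{equation}\label{chain}
\Phi_k(j)\le\Phi_k(j-1)+O_\prec\Big(n^{-3\delta/2}y_k+\frac{\Delta_j}{n\eta_{j-1}^2}\sum_{i=1}^{k-1}y_iy_{k-i}\Big),
\end{equation}
where the $y_i$ are evaluated at $j-1$.

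We keep the notation of the previous proof. For $z_i'\in\cD_j\cup\overline{\cD_j}$ put $\Gamma_i=D^{-1/2}G_j(z_i')D^{-1/2}$. We have to estimate $\tr(\Gamma_1\wt B\cdots\Gamma_k\wt B)$, and we begin with its fluctuation. If $\|F_i\|\le1$, then $\Gamma_1F_1\cdots F_{k-1}\Gamma_k$ is the upper right block of the inverse of the block matrix with $\Gamma_i^{-1}$ on the diagonal and $-F_i$ on the superdiagonal. The random part of that matrix is $I_k\otimes\wt Y$, which has the same parameters $\sigma,\sigma_*,R$ as $\wt Y$. By Lemma \ref{sums}(b), the multilinear map
\[
(F_1,\dots,F_k)\mapsto(1-\E)\tr(\Gamma_1F_1\cdots\Gamma_kF_k)\in L^d(\mathbb P)
\]
has norm $O_\prec(n^{-c})$ for every fixed $d$, if one argument carries the trace norm and the others the operator norm. Multilinear interpolation gives the same bound when all arguments carry the norm $\|\cdot\|_k$. So the fluctuation is $O_\prec(n^{-c}y_k)$.

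For the expectation, let $z_i=z_i'+\Delta m(z_i')$ and $U_i=D^{-1/2}G(z_i)D^{-1/2}$. By \eqref{Ysmall},
\[
\Gamma_i=U_i-U_i\wt YU_i+U_i\big(\wt YU_i\wt Y-\Delta m(z_i')D\big)U_i+O_\prec(n^{-3\delta/2})
\]
in operator norm. Insert this into the trace. The term of order zero is at most $\Phi_k(j-1)$, and the terms linear in $\wt Y$ have mean zero. The terms with one bracket have mean $O_\prec(n^{-2\delta}y_k)$ by \eqref{self}. Up to $O_\prec(n^{-3\delta/2}y_k)$, we are left with terms $\tr(F\cS[F'])$, where $F$ and $F'$ have the form $U\wt BU\cdots\wt BU$ with $i$ and $k-i$ factors $\wt B$, and $1\le i<k$. Interpolating between \eqref{small} and Lemma \ref{corner}(a), we get
\[
\|\cS-\cS_0\|_{p\to p}\prec n^{\delta-2c/k}\le n^{-2\delta},\qquad\frac k{k-1}\le p\le k .
\]
By H\"older's inequality we may thus replace $\tr(F\cS[F'])$ by $\frac\Delta n\tr(DF)\tr(DF')$. For $i\ge2$ we have $|\tr(DF)|\le Cy_i/\eta$. For $i=1$ the trace has the form $\tr(G(w)BG(w'))$, and we need to bound it by $y_1/\eta$. By Lemma \ref{iso}, $\tr(G(w)B)\prec\Lambda q$ and $\|\wt B\|_1\prec q$. If $|w-w'|\ge\Lambda^{1/2}\eta$, the resolvent identity gives the required bound. Otherwise we first move $w'$ vertically by $2\Lambda^{1/2}\eta$ within the domain, at a cost $O_\prec(\Lambda^{1/2}q/\eta)$. This proves \eqref{chain}.

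From now on let $y_k$ denote $\max_jy_k(j)$. Since $\alpha$ is good and $\eta_0\ge\max\{bt_\ell,\eta_*\}$, we have $y_k(0)\prec q\zeta_0^{k-1}$ with $\zeta_0=1+(q/L_*)^{1-\gamma}$. Sum \eqref{chain} over $j$. The first error term can be absorbed, because $Jn^{-3\delta/2}\prec n^{-\delta/2}$. Also $\sum_j\Delta_j\eta_{j-1}^{-2}\le C/\eta_*$. For even $k$ we obtain
\begin{equation}\label{yk}
y_k\prec q\zeta_0^{k-1}+\frac1{L_*}\sum_{i=1}^{k-1}y_iy_{k-i}.
\end{equation}
Let $\zeta=\zeta_0+(\zeta_0q/L_*)^{1/2}+\Lambda^{1/2}q/L_*$. Then $y_1\le L_*\zeta$ and $q\zeta_0^{k-1}\le L_*\zeta^k$, and hence $y_2\prec L_*\zeta^2$. Suppose that $k\ge4$ is even and $y_i\prec L_*\zeta^i$ for $i\le k-2$. As $y_{k-1}^2\le y_{k-2}y_k$, \eqref{yk} gives $y_k\prec L_*\zeta^k+(L_*\zeta^ky_k)^{1/2}$. So the bound extends to $i=k$ and $i=k-1$. Consequently
\[
\|D_J^{1/2}BD_J^{1/2}\|\prec n^{1/k}\zeta .
\]
Here $k$ is arbitrary and $\zeta$ does not depend on $k$. Since $q/L_*\le n$, we have $\zeta\le C(1+(q/L_*)^{1-\gamma'})$ with $\gamma'=\frac12\min\{\gamma,c_0\}$.
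\end{proof}

Starting from Lemma \ref{start}, we can reach every $\alpha\in(\frac12,1)$ in finitely many steps of the form \eqref{alphas}. Hence \emph{every $\alpha\in(\frac12,1)$ is good.}

To finish the proof of Theorem \ref{local}, let $\eps<\frac12$. We apply Lemma \ref{inherit} with $\alpha=\frac12+\frac\eps8$, $\bar\eta=n^{-1+\eps/2}$ and $\ell'=0$, so that $H_{\ell'}=\X_n$. This gives (i). Take $z=\la_i+\ii\bar\eta$. Then $|x^*u_i|^2\le\bar\eta\,\im x^*G(z)x\prec\bar\eta$, and $\eps$ is arbitrary. Moreover, $\frac12\Pi^\circ\in\cB_q$, so \eqref{inh} yields
\[
|u_i^*\Pi^\circ u_i|\le\bar\eta\,\big\||G(z)|^{1/2}\Pi^\circ|G(z)|^{1/2}\big\|\prec n^{-\eps\gamma/2}\,\frac qn .
\]
This proves (ii).\qed

\section{Proof of Theorem \ref{main}}

Fix $E$ and $k$, and let $\eps>0$ be small. In this section
\[
\ell=\lfloor n^{1/2+\eps}\rfloor,\qquad H=H_\ell,\qquad Y=\X_n-H,\qquad t=t_\ell,\qquad\eta=n^{-1+3\eps},
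\]
and $D=|H-E-\ii\eta|^{-1}$. Thus $L=n^{3\eps}$ and $\beta\le Cn^{-\eps}$. Let $Y^g$ be an independent GOE matrix with $\E(Y^g_{ij})^2=t(1+\delta_{ij})/n$. We condition on $H$, assuming that it satisfies the bounds of Section 3. The exceptional event is negligible, since the sum in Theorem \ref{main} is $O(n^k)$. Our aim is to replace $Y$ by $Y^g$.

\begin{lemma}\label{compare}
Let $\eps$ be sufficiently small. Let $w_1,\dots,w_{k'}$, $k'\le k$, satisfy $|w_i-E|\le C/n$ and $|\im w_i|=n^{-1-4k\eps}$, and put $\Theta(Z)=\prod_i\av{(H+Z-w_i)^{-1}}$. Then $\E\Theta(Y)-\E\Theta(Y^g)\to0$, uniformly in the $w_i$.
\end{lemma}

\begin{proof}
The exponents $c_1,c_2>0$ below do not depend on $\eps$. Apply \eqref{inh} with $\alpha=\frac23$, $\bar\eta=n^{-3/5}$ and $q=N\ge n^{1/2}$. It shows that $D$ is $\la$-regular with $\la=n^{-2sc_1}$ for some $c_1\in(0,\frac1{10})$. Each summand $A_r$ of $Y$ is traceless, has rank at most $N$ and is independent of $H$. So \eqref{inh} also gives $\|\wt A_r\|\prec n^{-1/2}\la N/L\prec\la$. Furthermore,
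\[
\sum_r\E\|\wt A_r\|_2^2=\tr(DS[D])\le\|S[D]\|\tr PD\prec N^2/n .
\]
It follows that
\begin{equation}\label{third}
\sum_r\E\|\wt A_r\|^3\prec n^{2\eps}\la .
\end{equation}

Let $Y_u=Y\cos u+Y^g\sin u$ and $G_u(w)=(H+Y_u-w)^{-1}$, and put $\Gamma(w)=D^{-1/2}G_u(w)D^{-1/2}$. Note that
\begin{equation}\label{goe}
\E\, Y^gMY^g=t\av MI+\frac tnM^T .
\end{equation}
Lemma \ref{sums}(a) and its analogue for Gaussian series \cite{Tr} give $\|\wt Y_u\|\prec n^{-\eps/2}$. By \eqref{neumann},
\[
|G_u(w_i)|\le\frac{C\eta}{|\im w_i|}\,|G_u(E+\ii\eta)|\prec KD,\qquad K=n^{(4k+3)\eps}.
\]
Thus $\|\Gamma(w_i)\|\prec K$, also if one summand $A_r$ is multiplied by a number in $[0,1]$. Since $\av{G_u}=\av{D\Gamma}$ and $\av D\prec1$, the third derivative of $\Theta$ in directions $Z_1,Z_2,Z_3$ is $O_\prec(K^{k+3}\prod_i\|\wt Z_i\|)$. We use Gaussian integration by parts for $Y^g$ and Taylor's formula in each $A_r$. With \eqref{third} this gives
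\begin{equation}\label{interp}
\frac d{du}\E\Theta(Y_u)=\sin u\cos u\;\E\big(\Theta''(Y_u)[\hat Y^g,\hat Y^g]-\Theta''(Y_u)[\hat Y,\hat Y]\big)+O_\prec(K^{k+4}\la),
\end{equation}
where the hats denote independent copies. The second derivative $\Theta''(Y_u)[Z,Z]$ is a sum of boundedly many terms
\begin{equation}\label{second}
\tr(F\wt Z)\tr(F'\wt Z)\qquad\text{or}\qquad\tr\big(F\wt Z\,\Gamma(w_i)\wt Z\big),
\end{equation}
with $\|F\|_1,\|F'\|_1\prec K^{k+2}$.

By \eqref{covar}, for any vectors $x,y,x',y'$,
\[
\E(x^T\wt Yy)(x'^T\wt Yy')=x^T\cS^d[yy'^T]x'+x^T\cS^d[yx'^T]y'.
\]
The same identity holds for $Y^g$ with $\cS_0$ in place of $\cS^d$. By Lemma \ref{corner}(b), the two expectations differ by $O_\prec(n^{-2c_1})$ for unit vectors. Hence the terms of the first type in \eqref{second} contribute $O_\prec(K^Cn^{-2c_1})$ to \eqref{interp}. It also follows that the map $\mathcal M[F]=\E\,\wt YF\wt Y-\E\,\wt{Y^g}F\wt{Y^g}$ satisfies
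\begin{equation}\label{mis}
\|\mathcal M[F]\|\prec n^{-2c_1}\|F\|_1 .
\end{equation}

For the terms of the second type we have to bound $\|\mathcal M[\Gamma(w_i)]\|$. Let $z_1=E+\ii n^{-1+c_1}$, and assume $\eps<c_1/4$. The difference
\[
\Gamma(w_i)-\Gamma(z_1)=(w_i-z_1)\Gamma(w_i)D\Gamma(z_1)
\]
has trace norm $O_\prec(Kn^{c_1})$. By \eqref{mis} it contributes $O_\prec(Kn^{-c_1})$.

It remains to consider $\Gamma(z_1)$. Lemma \ref{inherit} with $\alpha=\frac12+\frac{c_1}4$ shows that $H$ satisfies \eqref{I} at $z_1$, with an exponent independent of $\eps$. The matrix $D'=|H-z_1|^{-1}$ is $1$-regular for the size $\ell$, so $\|D'^{1/2}Y_uD'^{1/2}\|\prec n^{-c_1/4}$. By \eqref{neumann}, $G_u(z_1)$ also satisfies \eqref{I} with an exponent independent of $\eps$, and $\|G_u(z_1)\|_{D'}\prec1$. Write
\[
S[G_u(z_1)]-tm(z_1)=m(z_1)V^\circ+S^d[G_u(z_1)-m(z_1)]+S^\times[G_u(z_1)] .
\]
By \eqref{Sdnorm}, and by Lemma \ref{corner}(a) applied with $D'$, the last two terms have norm $O_\prec(n^{-c_2}N/n)$. After conjugation with $D^{1/2}$, all three terms are $O_\prec(n^{-c_2})$. By \eqref{goe}, the same bound holds with $Y^g$ in place of $Y$. Hence $\|\mathcal M[\Gamma(z_1)]\|\prec n^{-c_2}$.

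Altogether, \eqref{interp} is $O_\prec(K^Cn^{-\min\{c_1,c_2\}})$, where $C$ depends only on $k$. For small $\eps$ this tends to zero. Integration over $0\le u\le\pi/2$ finishes the proof.
\end{proof}

We pass from resolvents to correlation functions in the usual way, cf.\ \cite{EY}. Let $\psi\in C_c^\infty(\R)$ and $\vartheta=n^{-4k\eps}$. Convolution with the Poisson kernel of width $\vartheta$ changes $\psi(x)$ by $O(\vartheta/(1+x^2))$. For the eigenvalues and the resolvent of either $H+Y$ or $H+Y^g$, we therefore have
\[
\sum_i\psi(n(\la_i-E))=\frac1\pi\int\psi(x)\im\Big\langle G\Big(E+\frac{x+\ii\vartheta}n\Big)\Big\rangle dx+O\big(\vartheta\im\av{G(E+\ii/n)}\big).
\]
Here $\im\av{G(E+\ii/n)}\le L\im\av{G(E+\ii\eta)}\prec L$, and this also bounds the left side. In a product of at most $k$ such sums, the error is thus $O_\prec(\vartheta L^k)=O_\prec(n^{-k\eps})$. By Lemma \ref{compare}, the expectations of such a product for the two ensembles differ by $o(1)$. By inclusion--exclusion, the same is true for the sum in Theorem \ref{main} when $O$ is a product of smooth compactly supported functions of one variable. These products determine the vague convergence of positive measures. So it suffices to prove the theorem for $H+Y^g$.

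For this we use \cite[Theorem 2.2]{LSY}, which states the following. Let $H$ be deterministic and real symmetric with $\|H\|\le n^C$. Suppose that $c\le\im\av{(H-z)^{-1}}\le C$ for $|\re z-E|\le r_2$ and $r_1\le\im z\le10$, where
\[
r_1\ge n^{-1+c},\qquad r_2\le n^{-c},\qquad n^cr_1\le t\le n^{-c}r_2^2 .
\]
Let $m_t(z)$ be the unique solution in the upper half plane of
\[
m_t(z)=\av{(H-z-tm_t(z))^{-1}},
\]
and let $f_t=\frac1\pi\im m_t(E+\ii0)$. Then the correlation functions of $H+Y^g$ at $E$, rescaled by $nf_t$, converge vaguely to $R_k$.

Since $\frac12+\eps$ is good, the hypotheses hold with $r_1=n^{-\gamma}t$ and $r_2=n^{-1/10}$, for some $\gamma\in(0,\eps)$. For $0<u\le t$, \eqref{I} shows that $w\mapsto\av{(H-E-\ii u-tw)^{-1}}$ maps the closed disc of radius $n^{-\gamma/2}$ around $m(E+\ii0)$ into itself. It has a fixed point there, which must be $m_t(E+\ii u)$. Hence $f_t\to f(E)$, and we may rescale by $nf(E)$ instead. This holds along every sequence of matrices $H$ satisfying our bounds, so we can average over $H$. The proof of Theorem \ref{main} is complete.\qed

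\section{Examples}

\subsection{Markov chains and processes with long memory}
Both theorems apply to the Gaussian Markov processes and the finite Markov chains considered in \cite{FL}. They also apply if the diagonals are independent copies of $(\psi(\xi_p))_p$, where $(\xi_p)$ is a stationary standard Gaussian process with covariances $O(\tau^{-\gamma})$ for some $\gamma>0$, and $\psi(\xi_1)$ is centered with variance one and finite moments. Indeed, the Hermite expansion gives $|\cov(\tau)|\le|\E\,\xi_1\xi_{1+\tau}|$. This includes fractional Gaussian noise with any Hurst index in $(0,1)$, as well as its signs.

\subsection{Two random parameters per diagonal}
Let $\theta_r,\ph_r$, $r\ge0$, be independent and uniformly distributed on $[0,2\pi)$, and put
\[
a(p,p+r)=\sqrt2\cos(\theta_r+p\ph_r).
\]
Then $\cov(\tau)=0$ for $\tau\ge1$, so (C1)--(C4) hold. The fourth cumulant of four entries on a diagonal equals $\frac12$ whenever their positions are distinct and satisfy $p_1+p_2=p_3+p_4$, however far apart they are. The matrix $\X_n$ depends on only $2n$ random parameters. Nevertheless its bulk statistics are those of the GOE.

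\subsection{Non-ergodic diagonals}
Let $a(p,p+r)=\zeta_r\xi_{p,r}$, where the $\xi_{p,r}$ are independent symmetric signs. Let the $\zeta_r$ be positive, bounded, non-constant i.i.d.\ variables with $\E\zeta_r^2=1$, independent of the signs. Then $\av{\X_n^2}$ fluctuates on the scale $n^{-1/2}$, in contrast to the scale $n^{-1}$ for the GOE. Still $\cov(\tau)=0$ for $\tau\ge1$, and Theorems \ref{main} and \ref{local} apply.

\begin{thebibliography}{XYYY24}

\bibitem[AL22]{AL} A.~Adhikari and M.~Lemm. Universal eigenvalue statistics for dynamically defined matrices. arXiv:2201.00851.

\bibitem[AEK16]{AEK16} O.~Ajanki, L.~Erd\H{o}s and T.~Kr\"uger. Local spectral statistics of Gaussian matrices with correlated entries. \emph{J. Stat. Phys.} 163, 2016.

\bibitem[AEK19]{AEK19} O.~Ajanki, L.~Erd\H{o}s and T.~Kr\"uger. Stability of the matrix Dyson equation and random matrices with correlations. \emph{Probab. Theory Related Fields} 173, 2019.

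\bibitem[BBvH23]{BBvH} A.~Bandeira, M.~Boedihardjo and R.~van Handel. Matrix concentration inequalities and free probability. \emph{Invent. Math.} 234, 2023.

\bibitem[BMP15]{BMP} M.~Banna, F.~Merlev\`ede and M.~Peligrad. On the limiting spectral distribution for a large class of symmetric random matrices with correlated entries. \emph{Stochastic Process. Appl.} 125, 2015.

\bibitem[BvH24]{BvH} T.~Brailovskaya and R.~van Handel. Universality and sharp matrix concentration inequalities. \emph{Geom. Funct. Anal.} 34, 2024.

\bibitem[BDJ06]{BDJ} W.~Bryc, A.~Dembo and T.~Jiang. Spectral measure of large random Hankel, Markov and Toeplitz matrices. \emph{Ann. Probab.} 34, 2006.

\bibitem[Bur73]{Bu} D.~Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.} 1, 1973.

\bibitem[Che17]{Che} Z.~Che. Universality of random matrices with correlated entries. \emph{Electron. J. Probab.} 22, 2017.

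\bibitem[CEH23]{CEH} G.~Cipolloni, L.~Erd\H{o}s and J.~Henheik. Eigenstate thermalisation at the edge for Wigner matrices. arXiv:2309.05488.

\bibitem[CES21]{CES} G.~Cipolloni, L.~Erd\H{o}s and D.~Schr\"oder. Eigenstate thermalization hypothesis for Wigner matrices. \emph{Comm. Math. Phys.} 388, 2021.

\bibitem[Del26]{And} \emph{Delocalization and bulk universality for finite-volume Anderson models at weak disorder}. Preprint, arXiv:2612.36895.

\bibitem[EHR24]{EHR} L.~Erd\H{o}s, J.~Henheik and V.~Riabov. Cusp universality for correlated random matrices. arXiv:2410.06813.

\bibitem[EKS19]{EKS} L.~Erd\H{o}s, T.~Kr\"uger and D.~Schr\"oder. Random matrices with slow correlation decay. \emph{Forum Math. Sigma} 7, 2019.

\bibitem[EY17]{EY} L.~Erd\H{o}s and H.-T.~Yau. \emph{A dynamical approach to random matrix theory}. American Mathematical Society, 2017.

\bibitem[FYY26]{FYY} J.~Fan, F.~Yang and J.~Yin. Localization lengths of power-law random band matrices. arXiv:2604.12248.

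\bibitem[FL13]{FL} O.~Friesen and M.~L\"owe. The semicircle law for matrices with independent diagonals. \emph{J. Theoret. Probab.} 26, 2013. arXiv:1108.3479.

\bibitem[HT05]{HT} U.~Haagerup and S.~Thorbj{\o}rnsen. A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group. \emph{Ann. of Math.} 162, 2005.

\bibitem[LSY19]{LSY} B.~Landon, P.~Sosoe and H.-T.~Yau. Fixed energy universality of Dyson Brownian motion. \emph{Adv. Math.} 346, 2019.

\bibitem[L\"ow19]{Lo} M.~L\"owe. The semicircle law for matrices with ergodic entries. arXiv:1904.00397.

\bibitem[MS17]{MS} J.~Mingo and R.~Speicher. \emph{Free probability and random matrices}. Springer, 2017.

\bibitem[vSW19]{vSW} P.~von Soosten and S.~Warzel. Random characteristics for Wigner matrices. \emph{Electron. Commun. Probab.} 24, 2019.

\bibitem[TV11]{TV} T.~Tao and V.~Vu. Random matrices: universality of local eigenvalue statistics. \emph{Acta Math.} 206, 2011.

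\bibitem[Tro12]{Tr} J.~Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 2012.

\bibitem[XYYY24]{XYYY} C.~Xu, F.~Yang, H.-T.~Yau and J.~Yin. Bulk universality and quantum unique ergodicity for random band matrices in high dimensions. \emph{Ann. Probab.} 52, 2024.

\bibitem[YY25]{YY} H.-T.~Yau and J.~Yin. Delocalization of one-dimensional random band matrices. arXiv:2501.01718.

\end{thebibliography}

\end{document}
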